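# Finitely many observation times identify a CARFIMA model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsai proved that a continuous-time autoregressive fractionally integrated moving average (CARFIMA) model with Hurst index $H\ne1/2$ is determined by the law of an infinite, equally spaced sample. We show that, for orders at most $(p,q)$, the law at $3p+q+2$ equally spaced times suffices, whatever the step. The law at any $5p+q+2$ distinct times also suffices. For the class of all models of autoregressive order at most $p$, the exact number of equally spaced observations needed is $4p+1$. For the fractional Ornstein–Uhlenbeck process the exact number is five, and it is four under long memory. In particular, the three autocovariances used in existing moment estimators do not identify its three parameters globally.

## 1. Setting and results

### The model

Fix integers $0\le q<p$. A model in $\mathcal M(p,q)$ consists of a mean $\mu\in\mathbb R$, an index $H\in(0,1)$, a scale $\sigma>0$, and coprime real polynomials $\alpha,\beta$. We require that:

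- $\alpha$ is monic and $\beta(0)=1$;
- $\deg\beta<\deg\alpha\le p$ and $\deg\beta\le q$;
- all roots of $\alpha$ and $\beta$ have negative real part.

The associated CARFIMA process $Y$ is stationary and Gaussian with mean $\mu$. By [1, Theorem 3], its autocovariance is

$$
\gamma(t)=\int_0^\infty\cos(t\omega)\,\omega^{2a}R(\omega^2)\,d\omega,\qquad a=\tfrac12-H, \tag{1}
$$

where

$$
R(\omega^2)=\frac{\sigma^2}{\pi}\Gamma(2H+1)\sin(\pi H)\frac{|\beta(i\omega)|^2}{|\alpha(i\omega)|^2}.
$$

If $\alpha(z)=\prod_j(z+\theta_j)$, then $R=B/A$ in lowest terms, with $A(x)=\prod_j(x+\theta_j^2)$. Both $A$ and $B$ are positive on $[0,\infty)$.

Conversely, let $|a|<1/2$, and let $R$ be a real rational function that is positive and finite on $[0,\infty)$ and vanishes at infinity. Then $(a,R)$ arises from exactly one $(H,\sigma,\alpha,\beta)$. This holds because $\theta\mapsto-\theta^2$ maps the open right half-plane bijectively onto $\mathbb C\setminus[0,\infty)$.

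The class $\mathcal M(1,0)$ consists of the stationary fractional Ornstein–Uhlenbeck (fOU) processes $dY=-\theta(Y-\mu)\,dt+\sigma\,dB^H$.

### Previous results

Tsai and Chan [2] proved that, for $H>1/2$, the spectral density of $(Y_{kh})_{k\in\mathbb Z}$ determines $(H,\sigma,\alpha,\beta)$. Tsai [1, Theorem 4] extended this to all $H\ne1/2$. To my knowledge, this is the strongest identifiability theorem for general orders. It requires equal spacing and uses the entire autocovariance sequence.

Identification from finitely many lags has been studied for the fOU process:

- Barboza and Viens [3] assume that the parameters are determined by $(\gamma(0),\gamma(h),\gamma(2h))$. They give a local verification for $H\ge1/2$, under restrictions on $h$ and $\theta$.
- Haress and Hu [4] use the same three moments. They assume that the moment equations have a unique solution and study the Jacobian numerically.
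- Haress and Richard [5] note that this injectivity was not proved. They prove identifiability on compact parameter sets when one of the three parameters is known and $h$ is small [5, Proposition 2.11].

### New results

**Theorem 1 (finite identification).** Take two models in $\mathcal M(p,q)$, not both with $H=1/2$. Let $\nu\le4\lfloor p/2\rfloor$ be the total number of non-real roots of their two autoregressive polynomials, counted with multiplicity. Let $t_0<\dots<t_{N-1}$, and assume one of the following:

- **(a)** the times are equally spaced and $N\ge3p+q+2$;
- **(b)** the times are arbitrary and $N\ge3p+q+2+\nu$.

If $(Y_{t_0},\dots,Y_{t_{N-1}})$ has the same law under both models, then the models coincide. In particular, any $5p+q+2$ distinct times suffice.

Moreover, for any $\tau\ge0$ and $h>0$, agreement of $\gamma(\tau+kh)$ for $0\le k\le3p+q+1$ forces agreement of $(H,\sigma,\alpha,\beta)$.

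The bounds do not depend on the step or on the size of the parameters. The condition on $H$ cannot be dropped in general. The covariances $e^{-|t|}\cos((1+2\pi k/h)t)$, $k\ge0$, belong to $\mathcal M(2,1)$ with $H=1/2$, and they agree on $h\mathbb Z$.

**Theorem 2 (sharpness).** For every $p\ge1$ and $h>0$, there are two models of exact orders $(p,p-1)$ under which $(Y_0,Y_h,\dots,Y_{(4p-1)h})$ has the same law. They can be chosen with real autoregressive roots and with $0<H_1<H_2<1/2$.

Hence the least number of equally spaced observations whose law identifies the models in $\mathcal M(p,p-1)$ with $H\ne1/2$ is exactly $4p+1$.

**Theorem 3 (nondegeneracy).** Take a model of exact orders $(p,q)$ with $H\neq1/2$, and let $\nu$ be twice the number of its non-real autoregressive roots. Under (a) or (b), the Fisher information of $(Y_{t_0},\dots,Y_{t_{N-1}})$ for $(\mu,H,\sigma,\alpha,\beta)$ is positive definite.

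**Theorem 4 (fOU).**

1. For $H\in(0,1)$, any five distinct times identify the fOU model. Four equally spaced times do not, for any step.
2. For $H\in(1/2,1)$, any four distinct times identify it.
3. For every $h>0$ and $1/2<H_1<H_2<1$, there are fOU models with indices $H_1$ and $H_2$ that share $\gamma(0),\gamma(h),\gamma(2h)$.

The proofs draw on classical ideas: Prony's annihilation of exponentials, sign-change arguments for Chebyshev systems [6], and orthogonal polynomials with their functions of the second kind [7]. The facts we need about them are proved below.

## 2. Proof of Theorem 1

We rotate the Fourier integral (1) into a Laplace integral and then count sign changes. We use the following consequence of Rolle's theorem.

**(Z)** A nonzero real linear combination of $k+1$ exponentials with distinct real exponents has at most $k$ real zeros, counted with multiplicity.

### 2.1 Rotation

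Let $\theta_1,\dots,\theta_d$ be a conjugation-invariant multiset in the open right half-plane, with $\nu$ non-real members. Put $\mathcal A(x)=\prod_j(x+\theta_j^2)$.

Let $F$ be a finite sum of terms of the forms

$$
x^aS(x)/\mathcal A(x)\qquad\text{and}\qquad x^a(\log x)S(x)/\mathcal A(x).
$$

In each term, $|a|<1/2$ and $S$ is a real polynomial of degree less than $d$. We use principal branches. For $t\ge0$ and $y>0$, define

$$
\Delta(t)=\int_0^\infty\cos(t\omega)F(\omega^2)\,d\omega,\qquad
G(y)=\operatorname{Im}\,(\mathcal AF)(-y+i0).
$$

**Lemma 5.** Let $T(s)=\sum_kc_ke^{-\tau_ks}$, with $c_k\in\mathbb R$ and $\tau_k\ge0$. Suppose that $T$ vanishes at $\theta_1,\dots,\theta_d$, with multiplicity. Then

$$
\sum_kc_k\Delta(\tau_k)=-\int_0^\infty\frac{T(s)\,G(s^2)}{\mathcal A(-s^2)}\,ds. \tag{2}
$$

*Proof.* The left side equals $\operatorname{Re}\int_0^\infty T(-i\omega)F(\omega^2)\,d\omega$.

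In the closed first quadrant, the only possible poles of $F(\omega^2)$ are the points $i\theta_j$. These are cancelled by $T(-i\omega)$, which is bounded in that quadrant. For some $\epsilon>0$, the integrand is $O(|\omega|^{-1+\epsilon})$ at zero and $O(|\omega|^{-1-\epsilon})$ at infinity.

By Cauchy's theorem, the integral equals $i\int_0^\infty T(s)F(-s^2+i0)\,ds$. Taking real parts gives (2). ∎

**Proposition 6.** Suppose that $G$ has at most $\ell$ zeros in $(0,\infty)$.

- **(a)** For $\tau\ge0$ and $h>0$, the values $\Delta(\tau+kh)$, $0\le k\le d+\ell$, are not all zero.
- **(b)** If $t_0<\dots<t_{N-1}$ and $N\ge d+\ell+\nu+1$, the values $\Delta(t_i-t_j)$, $i\ge j$, are not all zero.

*Proof.* (b) By conjugation symmetry, vanishing at all the $\theta_j$ imposes $d$ real linear conditions on a real exponential sum. So there is a nonzero real sum

$$
C(s)=\sum_{j=0}^dc_je^{-(t_d-t_j)s}
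$$

that vanishes at all the $\theta_j$, with multiplicity.

By (Z), $C$ has at most $d$ real zeros, and the real $\theta_j$ account for $d-\nu$ of them. Hence $C(s)/\mathcal A(-s^2)$ is analytic on $(0,\infty)$ and has at most $\nu$ zeros there. Therefore

$$
w(s)=C(s)G(s^2)/\mathcal A(-s^2)
$$

has finitely many zeros in $(0,\infty)$, and changes sign at $k\le\ell+\nu$ of them.

Since $d+k\le N-1$, we can choose a nonzero real sum

$$
E(s)=\sum_{i=0}^ke_ie^{-(t_{d+i}-t_d)s}
$$

that vanishes at these $k$ points. By (Z), they are its only real zeros and they are simple. Thus $Ew$ has constant sign and $\int_0^\infty Ew\,ds\ne0$. Lemma 5, applied to $T=CE$, gives

$$
\sum_{i,j}e_ic_j\,\Delta(t_{d+i}-t_j)\ne0.
$$

(b) Put $t_j=jh$ and choose $C(s)=\prod_j(e^{-hs}-e^{-h\theta_j})$. Then

$$
\frac{C(s)}{\mathcal A(-s^2)}=\prod_j\frac{e^{-hs}-e^{-h\theta_j}}{\theta_j^2-s^2}\ge0\qquad(s>0).
$$

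Indeed, each real $\theta_j$ contributes a positive factor, and each conjugate pair contributes a squared modulus. So $w$ now has $k\le\ell$ sign changes. Choose $E$ as before and apply Lemma 5 to $T=e^{-\tau s}CE$. ∎

### 2.2 Counting zeros

The next lemma is where positivity of the spectral density is used.

**Lemma 7.** Let $P,S$ be real polynomials of degree at most $n$, with $P>0$ on $(0,\infty)$. Let $0<\delta<1$. Each of the functions

$$
y^\delta P(-y)+S(-y),\qquad(\log y)P(-y)+S(-y)
$$

has at most $n+1$ zeros in $(0,\infty)$.

*Proof.* We start from

$$
y^\delta=\frac{\sin\pi\delta}{\pi}\int_0^\infty x^{\delta-1}\frac{y}{x+y}\,dx.
$$

As a function of $y$, the quotient $yP(-y)/(x+y)$ differs from $-xP(x)/(x+y)$ by a polynomial of degree at most $n$. Each of its $y$-derivatives is $O(1/(1+x))$, locally uniformly in $y>0$. We may therefore differentiate under the integral to obtain

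$$
\frac{d^{n+1}}{dy^{n+1}}\big[y^\delta P(-y)\big]
=(-1)^n(n+1)!\,\frac{\sin\pi\delta}{\pi}\int_0^\infty\frac{x^\delta P(x)}{(x+y)^{n+2}}\,dx.
$$

The left side is unchanged if $y^\delta$ is replaced by $y^\delta-1$. Dividing by $\delta$ and letting $\delta\downarrow0$ gives

$$
\frac{d^{n+1}}{dy^{n+1}}\big[(\log y)P(-y)\big]
=(-1)^n(n+1)!\int_0^\infty\frac{P(x)}{(x+y)^{n+2}}\,dx.
$$

Neither derivative has a zero in $(0,\infty)$, and $S^{(n+1)}=0$. Rolle's theorem finishes the proof. ∎

### 2.3 Conclusion

Equal laws have equal means. Suppose that $(a_1,R_1)\ne(a_2,R_2)$, where $R_i=B_i/A_i$ and $a_1\ge a_2$. Take

$$
F=x^{a_1}R_1-x^{a_2}R_2,\qquad\mathcal A=A_1A_2.
$$

Then $d\le2p$, $\Delta=\gamma_1-\gamma_2$, and

$$
G(y)=\sin(\pi a_1)\,y^{a_1}P_1(-y)-\sin(\pi a_2)\,y^{a_2}P_2(-y). \tag{3}
$$

Here $P_1=B_1A_2$ and $P_2=B_2A_1$ are positive on $[0,\infty)$ and have degree at most $n=p+q$.

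In every case, $G$ has at most $n+1$ positive zeros:

- If $a_1>a_2$ and $a_1\ne0$, apply Lemma 7 to $y^{-a_2}G/\sin(\pi a_1)$, with $\delta=a_1-a_2$.
- If $a_1=0>a_2$, then $y^{-a_2}G$ is a nonzero polynomial of degree at most $n$.
- If $a_1=a_2$, their common value is nonzero and $P_1\ne P_2$. Again $y^{-a_2}G$ is a nonzero polynomial of degree at most $n$.

Apply Proposition 6 with $\ell=p+q+1$. Since $d+\ell+1\le3p+q+2$, all assertions of Theorem 1 follow. ∎

## 3. Proof of Theorem 3

A dot denotes the derivative along a direction in parameter space. The covariance matrix $\Sigma$ of the sample is positive definite, because the spectral density is positive almost everywhere. The Fisher information in the given direction is

$$
\dot\mu^2\,\mathbf1^{\mathsf T}\Sigma^{-1}\mathbf1+\tfrac12\operatorname{tr}\big[(\Sigma^{-1/2}\dot\Sigma\,\Sigma^{-1/2})^2\big].
$$

Suppose that it vanishes. Then $\dot\mu=0$, and $\dot\gamma(t_i-t_j)=0$ for all $i,j$.

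Differentiating (1) under the integral shows that $\dot\gamma$ is the function $\Delta$ of Section 2.1 for

$$
F=x^a\,\frac{\dot a(\log x)AB+\dot BA-B\dot A}{A^2},\qquad\mathcal A=A^2.
$$

The corresponding $G$ satisfies

$$
y^{-a}G(y)=\dot a\big(\sin(\pi a)\log y+\pi\cos(\pi a)\big)(AB)(-y)+\sin(\pi a)(\dot BA-B\dot A)(-y).
$$

Here $\sin(\pi a)\ne0$. If $\dot a\ne0$, Lemma 7 shows that $G$ has at most $p+q+1$ positive zeros. If $\dot a=0$ and $\dot BA\ne B\dot A$, it has at most $p+q$. Both cases contradict Proposition 6.

Thus $\dot a=0$ and $\dot BA=B\dot A$. Since $A$ and $B$ are coprime and $\deg\dot A<p$, we get $\dot A=\dot B=0$.

It follows that $f=\alpha$ and $f=\sigma\beta$ both satisfy

$$
\dot f(z)f(-z)+f(z)\dot f(-z)=0.
$$

The polynomials $f(z)$ and $f(-z)$ are coprime, so $\dot f=cf$ for a constant $c$. Substitution gives $c=0$. Since $\beta(0)=1$, we conclude that $\dot\alpha=\dot\beta=0$ and $\dot\sigma=0$. The direction is therefore zero. ∎

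## 4. Proof of Theorem 2

By rescaling time, we may take $h=1$. Put $m=2p-1$.

We first study a limiting problem in which $H_1\to0$ and $H_2\to1/2$. Brouwer's fixed point theorem shows that this problem, and every small continuous perturbation of it, has a solution. We then show that the equations for actual models form such a perturbation.

### 4.1 Building blocks

For $\theta>0$ and $|a|<1/2$, let

$$
g_a(\theta,t)=\int_0^\infty\frac{\cos(t\omega)\,\omega^{2a}}{\omega^2+\theta^2}\,d\omega.
$$

The beta integral gives

$$
g_a(\theta,0)=\frac{\pi\theta^{2a-1}}{2\cos\pi a}. \tag{4}
$$

For $t>0$, rotate the contour as in Lemma 5, with an indentation at $i\theta$. This gives

$$
g_a(\theta,t)=\frac\pi2\cos(\pi a)\,\theta^{2a-1}e^{-\theta t}
+\sin(\pi a)\ \mathrm{p.v.}\!\int_0^\infty\frac{e^{-ts}s^{2a}}{s^2-\theta^2}\,ds. \tag{5}
$$

For fixed $t>0$, the right side is continuous in $(a,\theta)\in(-\frac12,\frac12]\times(0,\infty)$. We use it to define $g_{1/2}(\theta,t)$.

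For fixed $t>0$, we also have

$$
\Theta^2\ \mathrm{p.v.}\!\int_0^\infty\frac{e^{-ts}s^{2a}}{s^2-\Theta^2}\,ds\longrightarrow-\frac1t
\qquad(\Theta\to\infty,\ a\downarrow0). \tag{6}
$$

On $s\le\Theta/2$, this follows from dominated convergence. Rescaling $s$ by $\Theta$ shows that the remaining part is bounded by a fixed power of $\Theta$ times $e^{-t\Theta/2}$.

**Lemma 8.** Let $0<b_1<\theta_1<b_2<\dots<b_p<\theta_p$. There are weights $w_j>0$, depending continuously on these points, such that

$$
\rho(s)=1+\sum_{j=1}^p\frac{w_js}{s^2-\theta_j^2}
$$

vanishes at every $b_j$. Moreover, the function

$$
V(s)=\rho(s)\prod_{j=1}^p\frac{e^{-s}-e^{-\theta_j}}{e^{-s}-e^{-b_j}}
$$

is smooth and positive on $[0,\infty)$, depends continuously on the points, and satisfies

$$
0\le-\frac{V'(s)}{V(s)}\le1+\frac1{s+\theta_1}. \tag{7}
$$

*Proof.* For $t\ge0$, expand in partial fractions in $s^2$:

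$$
\frac1{s^2+t^2}\prod_i\frac{(s^2-b_i^2)(t^2+\theta_i^2)}{(s^2-\theta_i^2)(t^2+b_i^2)}
=\frac1{s^2+t^2}+\sum_j\frac{w_j(t)}{s^2-\theta_j^2}.
$$

The coefficients are

$$
w_j(t)=\frac1{\theta_j^2+t^2}\,\prod_i\frac{t^2+\theta_i^2}{t^2+b_i^2}\cdot
\frac{\prod_i(\theta_j^2-b_i^2)}{\prod_{i\ne j}(\theta_j^2-\theta_i^2)}.
$$

They are positive, since the numerator and denominator of the last fraction each have $p-j$ negative factors. Multiply the expansion by $2s/\pi$ and integrate over $t>0$. This proves the first claim, with $w_j=\frac2\pi\int_0^\infty w_j(t)\,dt$.

The function $\rho$ has positive residues at all its poles $\pm\theta_j$, and tends to $1$ at infinity. So it also has zeros $-\tau_j$ with $\theta_1<\tau_1<\theta_2<\dots<\theta_p<\tau_p$. Together with the $b_j$, these are all its $2p$ zeros. Consequently

$$
V(s)=\prod_j\frac{s+\tau_j}{s+\theta_j}\ \prod_j\frac{J(s,\theta_j)}{J(s,b_j)},
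$$

where

$$
J(s,\theta)=\frac{e^{-s}-e^{-\theta}}{\theta-s}=\int_0^1e^{-rs-(1-r)\theta}\,dr.
$$

This proves positivity, smoothness and continuity.

The first product contributes $\sum_j[(s+\theta_j)^{-1}-(s+\tau_j)^{-1}]$ to $-V'/V$. By interlacing, this sum lies in $[0,(s+\theta_1)^{-1}]$.

For the second product, $-\partial_s\log J(s,\theta)$ is the mean of the probability density on $[0,1]$ proportional to $e^{r(\theta-s)}$. This mean lies in $[0,1]$ and increases with $\theta$. The intervals $(b_j,\theta_j)$ are disjoint, so the second product contributes a number in $[0,1]$. This proves (7). ∎

### 4.2 A compact family of weights

For $0<\eta<1$, let $\mathcal W_\eta$ be the set of functions $W(z)=zU(-\log z)$ on $[0,1]$, with $W(0)=0$. Here $U$ is positive and locally Lipschitz on $[0,\infty)$, and

$$
U(1)=1,\qquad0\le-U'/U\le1+(s+\eta)^{-1}\quad\text{a.e.}
$$

Integrating these inequalities gives

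$$
\frac{e^{-s}}{1+s}\le U(s)\le1+\frac6{s+\eta}. \tag{8}
$$

Since $W'(z)=(U-U')(-\log z)$, the family $\mathcal W_\eta$ is uniformly Lipschitz. It is closed under uniform limits, and hence compact in $C[0,1]$.

For a polynomial $P$ of degree at most $m$, and for $0\le y<1$, put

$$
Q_{P,W}(y)=\mathrm{p.v.}\!\int_0^1\frac{P(z)W(z)}{z-y}\,dz.
$$

This is jointly continuous in $(P,W,y)$. To see this, extend $f=PW$ by zero to $[-1,0]$ and write

$$
Q_{P,W}(y)=\int_{-1}^1\frac{f(z)-f(y)}{z-y}\,dz+f(y)\log\frac{1-y}{1+y}.
$$

The uniform Lipschitz bound allows dominated convergence.

We use the convention $x_{m+1}=0$ from now on.

**Lemma 9.** There are $\eta\in(0,1)$, $\kappa\in(0,1/2)$ and $\varepsilon_0>0$ with the following property. Let $W\in\mathcal W_\eta$, and let $P$ be a real monic polynomial of degree $m$ such that

$$
\Big|\int_0^1P(z)z^iW(z)\,dz\Big|\le\varepsilon_0\qquad(0\le i<m). \tag{9}
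$$

Then $P$ has real zeros $x_1>\dots>x_m$, and they form a point of the compact convex set

$$
X=\{x\in\mathbb R^m:\ x_1\le e^{-\eta},\ \ x_j-x_{j+1}\ge\kappa\ \text{ for }1\le j\le m\}.
$$

Moreover, for $1\le j\le m+1$,

$$
(-1)^{j-1}Q_{P,W}(y)>\varepsilon_0\qquad\text{whenever }0\le y\le x_1\text{ and }|y-x_j|\le\kappa. \tag{10}
$$

*Proof.* The Gram matrix of $1,\dots,z^{m-1}$ for the weight $W$ is invertible. So $P$ is determined, uniquely and continuously, by $W$ and the $m$ integrals in (9).

Suppose first that these integrals vanish. Then $P$ is the monic orthogonal polynomial for $W$. It has $m$ simple zeros in $(0,1)$, since otherwise it could not be orthogonal to the polynomial whose zeros are its sign changes there.

Let $P_*=P/(z-x_1)$. Orthogonality of $P$ to $P_*$ gives

$$
1-x_1=\frac{\int_0^1(1-z)P_*^2W\,dz}{\int_0^1P_*^2W\,dz}.
$$

By (8), $W(z)\ge z^2/(1-\log z)$. Since $P_*$ is monic of degree $m-1$, the numerator is at least a positive constant depending only on $m$. Also $|P_*|\le1$ on $[0,1]$, so by (8) the denominator is at most $C\log(2/\eta)$, with $C$ absolute. Hence

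$$
1-x_1\ge c_m/\log(2/\eta)
$$

for some $c_m>0$ independent of $\eta$. Fix $\eta$ so small that the right side exceeds $1-e^{-\eta}$. Then $x_1<e^{-\eta}$ for every $W\in\mathcal W_\eta$.

Orthogonality to polynomials of lower degree also gives

$$
P'(x_j)\,Q_{P,W}(x_j)=\int_0^1\Big(\frac{P(z)}{z-x_j}\Big)^2W\,dz>0\qquad(1\le j\le m),
$$

$$
P(0)\,Q_{P,W}(0)=\int_0^1\frac{P(z)^2}{z}\,W\,dz>0.
$$

Thus $(-1)^{j-1}Q_{P,W}(x_j)>0$ for $1\le j\le m+1$.

By compactness of $\mathcal W_\eta$, these quantities, the gaps $x_j-x_{j+1}$, and $e^{-\eta}-x_1$ have a common positive lower bound. Simple real zeros remain real and move continuously under real perturbations of $P$. Together with the joint continuity of $Q$, this gives the lemma for sufficiently small $\kappa$ and $\varepsilon_0$. ∎

### 4.3 The limiting problem

For $x\in X$ and $r\in[\kappa,1-\kappa]^p$, define

$$
y_j=y_j(x,r)=x_{j+1}+r_j(x_j-x_{j+1}),\quad b_j=-\log x_j,\quad\theta_j=-\log y_j\qquad(1\le j\le p).
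$$

Then $\eta\le b_1<\theta_1<\dots<b_p<\theta_p$. Let $w_j,\rho,V$ be given by Lemma 8, and set

$$
c=V(1),\qquad W(z)=zV(-\log z)/c.
$$

By (7), $W\in\mathcal W_\eta$. Define two monic polynomials of degree $m$:

$$
P_x(z)=\prod_{j=1}^m(z-x_j),\qquad
\varphi(z)=\prod_{j=1}^p(z-y_j)\prod_{i=1}^{p-1}(z-x_{p+i}).
$$

The roots of $\varphi$ are distinct and lie in $(0,1)$. The definition of $V$ gives

$$
\varphi(z)\,z\,\rho(-\log z)=c\,P_x(z)W(z). \tag{11}
$$

On the space $\mathcal E=\operatorname{span}\{z^{-1},1,\dots,z^{2m-1}\}$, of dimension $4p-1$, define

$$
L(f)=\mathrm{p.v.}\!\int_0^1f(z)\,z\,\rho(-\log z)\,dz.
$$

A smooth change of variable preserves principal values at simple poles. Substituting $z=e^{-s}$ and using (5), we get

$$
L(z^{k-2})=\frac1k+\sum_{j=1}^pw_j\,g_{1/2}(\theta_j,k)\qquad(1\le k\le4p-1). \tag{12}
$$

All these objects depend continuously on $(x,r)$.

For $M>1$, let

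$$
\mathcal K=X\times[\kappa,1-\kappa]^p\times[-M,M]^{p-1}\times[M^{-1},M].
$$

For $\xi=(x,r,v,u)\in\mathcal K$, put

$$
D_k(\xi)=L(z^{k-2})-\sum_{i=1}^{p-1}v_i\,x_{p+i}^{\,k-2}-u\,\mathbf1_{\{k=1\}}.
$$

**Proposition 10.** There are $M>1$ and $\varepsilon>0$ such that, for every continuous map $e:\mathcal K\to[-\varepsilon,\varepsilon]^{4p-1}$, some $\xi\in\mathcal K$ satisfies

$$
D_k(\xi)=e_k(\xi)\qquad(1\le k\le4p-1).
$$

*Proof.* Regard $e(\xi)$ as the linear functional on $\mathcal E$ given by $e[z^{k-2}]=e_k(\xi)$.

A basis of $\mathcal E$ consists of the functions $\varphi z^i$ for $0\le i<m$, the $m$ quotients of $\varphi$ by its linear factors, and $\varphi/z$. By (11), the required equations in this basis are

$$
c\int_0^1P_xz^iW\,dz=e[\varphi z^i]\qquad(0\le i<m), \tag{13}
$$

$$
c\,Q_{P_x,W}(y_j)=e\Big[\frac\varphi{z-y_j}\Big]\qquad(1\le j\le p), \tag{14}
$$

$$
v_i\,\varphi'(x_{p+i})=(L-e)\Big[\frac\varphi{z-x_{p+i}}\Big]\qquad(1\le i<p), \tag{15}
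$$

$$
u\,\varphi(0)=c\,Q_{P_x,W}(0)-e[\varphi/z]. \tag{16}
$$

Let $c_0>0$ be the minimum of $c$ over all $(x,r)$, and take $\varepsilon=2^{-m-1}c_0\varepsilon_0$. The coefficients of each basis function $f$ have absolute sum at most $2^m$. Hence $|e[f]|\le c\,\varepsilon_0/2$.

We define a continuous map $\xi\mapsto(\tilde x,\tilde r,\tilde v,\tilde u)$. In the following steps, $c,W,\varphi,L,e$ and $y_j=y_j(x,r)$ are those attached to $\xi$.

1. Let $\tilde P$ be the monic polynomial of degree $m$ that satisfies (13) in place of $P_x$. By Lemma 9, its zeros form a point $\tilde x\in X$.

2. Put
$$
\chi_j=(-1)^{j-1}\Big(Q_{\tilde P,W}\big(y_j(\tilde x,r)\big)-\frac1c\,e\Big[\frac\varphi{z-y_j}\Big]\Big).
$$
Let $\tilde r_j$ be the point of $[\kappa,1-\kappa]$ nearest to $r_j-\chi_j$.

3. Let $\tilde v_i$ be the value of $v_i$ prescribed by (15).

4. Put $\tilde u=\big(c\,Q_{\tilde P,W}(0)-e[\varphi/z]\big)/\varphi(0)$.

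We have $0<(-1)^m\varphi(0)<1$. So (10) with $j=m+1$ gives $\tilde u\ge c_0\varepsilon_0/2$. By compactness, $|\tilde v_i|$ and $\tilde u$ have upper bounds that do not depend on $M$ or $e$. Fix $M$ large enough that the map sends $\mathcal K$ into itself.

Brouwer's theorem gives a fixed point. At this point $\tilde P=P_x$, so (13), (15) and (16) hold.

If $r_j=1-\kappa$, then $y_j$ is within $\kappa$ of $x_j$. By (10), $\chi_j>0$, so $\tilde r_j<r_j$. If $r_j=\kappa$, then $y_j$ is within $\kappa$ of $x_{j+1}$. By (10), $\chi_j<0$, so $\tilde r_j>r_j$. Neither can happen at a fixed point. Hence $r_j$ is interior, which forces $\chi_j=0$. This is (14). ∎

### 4.4 Passing to actual models

Let $\Theta$ be large. For each $\xi\in\mathcal K$ we build two centred models that depend continuously on $\xi$. All limits below are taken as $\Theta\to\infty$ and are uniform on $\mathcal K$.

**The second model.** Put

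$$
\lambda_i=-\log x_{p+i},\qquad K=\frac{2u\Theta e^\Theta}{\pi},\qquad a_2=\frac{\Theta e^{-\Theta}}{2u},
$$

$$
R_2(\omega^2)=\frac K{\omega^2+\Theta^2}+\frac2\pi\sum_{i=1}^{p-1}\frac{\lambda_ie^{2\lambda_i}v_i}{\omega^2+\lambda_i^2}.
$$

The first term is at least $K\Theta^{-2}/(1+\omega^2)$, while the sum is $O(1/(1+\omega^2))$. So for large $\Theta$ we have $R_2(\omega^2)\ge1/(1+\omega^2)$, and $(a_2,R_2)$ defines a model in $\mathcal M(p,p-1)$.

Note that $\pi Ka_2=\Theta^2$ and $\Theta^{2a_2}\to1$. Formulas (4)–(6) therefore give $\gamma_2(0)\to\infty$ and

$$
\gamma_2(k)\longrightarrow u\,\mathbf1_{\{k=1\}}-\frac1k+\sum_{i=1}^{p-1}v_i\,x_{p+i}^{\,k-2}\qquad(1\le k\le4p-1). \tag{17}
$$

**The first model.** Put

$$
R_1(\omega^2)=\sum_{j=1}^p\frac{w_j}{\omega^2+\theta_j^2}.
$$

By (4), the variance of the model $(a,R_1)$ is

$$
\frac{\pi}{2\cos\pi a}\sum_jw_j\theta_j^{2a-1}.
$$

Its logarithmic derivative in $a$ is $\pi\tan(\pi a)+O(1)$, uniformly in $\xi$. So it increases strictly to infinity on an interval $[a_0,1/2)$ that does not depend on $\xi$.

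For large $\Theta$, there is thus a unique $a_1=a_1(\xi)$ in this interval with

$$
\gamma_1(0)=\gamma_2(0).
$$

It is continuous in $\xi$, and $a_1\to1/2$. By (5) and (12),

$$
\gamma_1(k)\longrightarrow L(z^{k-2})-\frac1k\qquad(1\le k\le4p-1). \tag{18}
$$

**Matching.** By (17) and (18), the continuous functions

$$
e_k(\xi)=D_k(\xi)-\big(\gamma_1(k)-\gamma_2(k)\big)
$$

tend uniformly to zero. For large $\Theta$, Proposition 10 gives a point $\xi$ at which $\gamma_1(k)=\gamma_2(k)$ for $1\le k\le4p-1$. The variances agree by construction. So the laws of $4p$ consecutive observations agree.

For large $\Theta$ we have $0<a_2<a_1<1/2$, that is, $0<H_1<H_2<1/2$. All autoregressive roots are real.

It remains to check the orders. Since all $w_j>0$, the first model has exact orders $(p,p-1)$. If the second had autoregressive order below $p$, Section 2.3 would apply with $d\le2p-1$ and $\ell=2p$. Proposition 6(a) would then rule out agreement at $4p$ consecutive lags. So its autoregressive order is $p$. Its moving-average order is $p-1$, because $R_2(\omega^2)\ge1/(1+\omega^2)$.

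Thus $4p$ observations do not suffice. Theorem 1(a) with $q=p-1$ shows that $4p+1$ do. ∎

## 5. Proof of Theorem 4

**Part 1.** Apply Theorems 1 and 2 with $p=1$ and $q=\nu=0$. The only case not covered is $H_1=H_2=1/2$. There $\gamma(t)=\sigma^2e^{-\theta|t|}/(2\theta)$, and two times suffice.

**Part 2.** Suppose that two different fOU models with $H_1,H_2>1/2$ have the same law at four times. Then $\Delta=\gamma_1-\gamma_2$ vanishes at zero and at three positive points.

Since $a_1,a_2<0$, formula (1) shows that $\Delta$ is even and $C^1$ on $\mathbb R$. So $\Delta'(0)=0$. By (5), $\Delta$ is smooth on $(0,\infty)$.

Let $\theta_1,\theta_2$ be the two drift parameters, and put $\Delta_1=\Delta'+\theta_1\Delta$. Then $\Delta_1(0)=0$, and Rolle's theorem applied to $e^{\theta_1t}\Delta$ gives three positive zeros of $\Delta_1$. Applying it again to $e^{\theta_2t}\Delta_1$ shows that $\Delta_2=\Delta_1'+\theta_2\Delta_1$ has three positive zeros $\tau_0,\tau_1,\tau_2$.

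On the other hand, (5) gives

$$
\Delta_2(t)=-\int_0^\infty\frac{e^{-ts}\,G(s^2)}{(s+\theta_1)(s+\theta_2)}\,ds\qquad(t>0),
$$

with $G$ as in (3). By Section 2.3, $G(s^2)$ has at most two positive zeros. Let $k\le2$ be its number of sign changes.

Choose a nonzero sum $E(s)=\sum_{i=0}^ke_ie^{-\tau_is}$ that vanishes at these sign changes. By (Z), $E(s)G(s^2)$ has constant sign. Hence $\sum_ie_i\Delta_2(\tau_i)\ne0$, a contradiction.

**Part 3.** Let $r_H$ be the fOU autocorrelation for $\theta=1$. For general $\theta$, the autocorrelation is $r_H(\theta t)$.

For $H>1/2$, the function $r_H$ is a positive multiple of the convolution $e^{-|\cdot|}*|\cdot|^{2H-2}$. For $t>0$, its derivative is therefore a positive multiple of

$$
-\int_0^\infty e^{-s}\big(|t-s|^{2H-2}-(t+s)^{2H-2}\big)\,ds<0.
$$

Also, for positive constants $c_H$ and $c_H'$,

$$
1-r_H(t)\sim c_Ht^{2H}\quad(t\downarrow0),\qquad r_H(t)\sim c_H't^{2H-2}\quad(t\to\infty).
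$$

The first relation follows by rescaling $\omega$ in (1) and using monotone convergence. The second is [1, Theorem 2(c)].

Thus $\psi=r_{H_2}^{-1}\circ r_{H_1}$ is a homeomorphism of $(0,\infty)$, and

$$
\lim_{x\downarrow0}\frac{\psi(2x)}{\psi(x)}=2^{H_1/H_2}<2,\qquad
\lim_{x\to\infty}\frac{\psi(2x)}{\psi(x)}=2^{(1-H_1)/(1-H_2)}>2.
$$

So $\psi(2x)=2\psi(x)$ for some $x>0$. With $\theta_1=x/h$ and $\theta_2=\psi(x)/h$, the two autocorrelations agree at $h$ and $2h$. Choosing the scales to make the variances equal completes the proof. ∎

## 6. What remains open

For the restricted classes $\mathcal M(p,q)$ with $q<p-1$ and $H\ne1/2$, we have not determined the optimal number of equally spaced observations. It lies between $\max(4q+5,\,p+q+2)$ and $3p+q+2$. The lower bounds come from Theorem 2 applied to $\mathcal M(q+1,q)$ and from invariance of domain, respectively. We also do not know whether the term $\nu$ in Theorem 1(b) is necessary.
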